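# Algebraic reflexivity of the automorphism groups of C\*-algebras and von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bounded local homomorphism from a C\*-algebra into a Banach algebra is a Jordan homomorphism. We then show that every bounded local automorphism of a separable C\*-algebra is a Jordan automorphism, and that the automorphism group of such an algebra is algebraically reflexive exactly when no matrix algebra $M_n$, $n\ge2$, is a direct summand. The corresponding characterization is also obtained for von Neumann algebras with separable predual. Automorphisms are not assumed to preserve adjoints.

## 1. Introduction and Statements of the Results

A set $\mathcal E$ of bounded linear operators on a Banach space is *algebraically reflexive* if it contains every bounded linear operator $\Phi$ such that $\Phi x\in\mathcal Ex$ for all $x$. When $\mathcal E$ is the automorphism group of a Banach algebra, such maps $\Phi$ are called *local automorphisms*. Throughout, scalars are complex and local automorphisms are bounded and linear. Homomorphisms and automorphisms need not preserve adjoints.

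The study of local maps goes back to Larson [Lar], Kadison [Kad], and Larson and Sourour [LaSo]. For derivations of C\*-algebras it was completed by Johnson [Joh], who proved that every local derivation into a Banach bimodule is a derivation. For automorphisms, the known results concern particular algebras. The automorphism group is algebraically reflexive for $B(H)$ with $H$ separable and infinite dimensional [BrSe], and for $C(X)$ with $X$ first countable [MoZa]. Molnár [Mol] proved the same for extensions of the compact operators by separable commutative C\*-algebras. See also [LiWo]. Reflexivity fails for $M_n$, $n\geq 2$, because every matrix is similar to its transpose.

Recently Tian and Xu [TiXu] obtained two results for all separable C\*-algebras. A map which agrees with an automorphism at each *pair* of points is an automorphism. An *endomorphism* which agrees at each point with a *\*-automorphism* is surjective, which answers a question of Mori [Mor]. In the original problem neither kind of extra information is available. We are given one point at a time, and the value of an automorphism at $x$ does not determine its value at $x^*$.

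The first task is to show that a local automorphism is a Jordan homomorphism, that is, $\Phi(x^2)=\Phi(x)^2$. The usual argument needs many projections; see [Mol, Proposition 2.2], and [Pop], [Per] for von Neumann algebras. Our first theorem removes this restriction. It is the analogue of Johnson's theorem for homomorphisms.

**Theorem 1.1.** *Let $\Phi$ be a bounded linear map from a C\*-algebra $A$ into a Banach algebra $B$. Suppose that for every normal $x\in A$ there is a bounded homomorphism $\theta_x:A\to B$ with $\Phi(x)=\theta_x(x)$. Then $\Phi$ is a Jordan homomorphism.*

The main result says that, for separable C\*-algebras, transposition of matrices is the only obstruction to reflexivity.

**Theorem 1.2.** *Every local automorphism of a separable C\*-algebra $A$ is a Jordan automorphism. The automorphism group of $A$ is algebraically reflexive if and only if $A$ has no direct summand isomorphic to $M_n$ with $n\ge2$.*

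In particular, the group is algebraically reflexive for every infinite dimensional separable C\*-algebra which is simple or, more generally, primitive. For von Neumann algebras there is one further obstruction.

**Theorem 1.3.** *Every local automorphism of a von Neumann algebra $M$ with separable predual is a Jordan automorphism. The automorphism group of $M$ is algebraically reflexive if and only if $M$ has no direct summand of type $\mathrm I_2$ and none isomorphic to $M_n$ with $n\ge3$.*

Thus the theorem of Brešar and Šemrl on $B(H)$ holds for all infinite dimensional factors with separable predual. The type $\mathrm{II}_1$ case of Theorem 1.3 uses the theorem of the recent preprint [OAI] that every von Neumann algebra with separable predual is generated by one element. Nothing else in the paper depends on that result.

Section 2 contains the proofs, and Section 3 some remarks and open problems.

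## 2. Proofs

A Jordan homomorphism $\Phi$ preserves the products $xyx$. It also satisfies $\Phi(ex)=\Phi(e)\Phi(x)=\Phi(x)\Phi(e)$ whenever $e$ is an idempotent commuting with $x$. We use these facts freely, together with three classical theorems.

* A closed Jordan ideal of a C\*-algebra is an ideal [CiYo].
* A Jordan isomorphism of $B(H)$ onto $B(K)$ has the form $w\mapsto SwS^{-1}$ or $w\mapsto Sw^{tr}S^{-1}$ with $S$ bounded and invertible ([Her]; see [Mol, Proposition 2.1]).
* If $D$ is unital and $n\ge2$, a Jordan homomorphism defined on $M_n(D)$ is the sum of a homomorphism and an antihomomorphism whose ranges annihilate each other [JaRi, Theorem 7].

We begin with Theorem 1.1. Let $X=[-1,1]$, let $B$ be a unital Banach algebra, and let $\Psi:C(X)\to B$ be bounded, linear and unital. Give $B^{**}$ the first Arens product, and let $T$ be the restriction of $\Psi^{**}$ to the bounded Borel functions. The following lemma is essentially due to Pełczyński [Pel].

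**Lemma 2.1.** *If $g_k\to g$ boundedly and pointwise, then $q(T(g_k))\to q(T(g))$ weak\* for every polynomial $q$.*

*Proof.* Let $\ell\in B^*$. The form $\ell(\Psi(f_1)\cdots\Psi(f_m))$ has a separately weak\* continuous extension to $C(X)^{**}$ [JKR, Theorem 2.3]. Taking iterated limits shows that this extension is given by the Arens product. It therefore suffices to prove $\Lambda(g_k,\dots,g_k)\to\Lambda(g,\dots,g)$ for every bounded, separately weak\* continuous $m$-linear form $\Lambda$.

For $m=1$ this is dominated convergence. For $m>1$, the measures $\mu_k=\Lambda(\cdot,g_k,\dots,g_k)$ converge to $\Lambda(\cdot,g,\dots,g)$ on each bounded Borel function, by induction. By the Vitali–Hahn–Saks theorem they are uniformly absolutely continuous with respect to $\sum2^{-k}|\mu_k|$. Egorov's theorem gives $\int(g_k-g)\,d\mu_k\to0$, and the assertion follows. ∎

The next proposition is an infinite dimensional relative of the Motzkin–Taussky theorem on pencils of diagonalizable matrices [MoTa]. As in the analytic proof of that theorem, the point is to show that the eigenprojections have no poles.

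**Proposition 2.2.** *Suppose that for every $f\in C(X)$ there is a constant $K$, depending on $f$, such that $\lambda-\Psi(f)$ is invertible and*
$$\|(\lambda-\Psi(f))^{-1}\|\le K/\operatorname{dist}(\lambda,f(X))\qquad(\lambda\notin f(X)).\tag{1}$$
*Then $\Psi$ is multiplicative.*

*Proof.* The set $E_K$ of functions satisfying (1) with a given $K$ is closed. We shall use two observations.

(A) Every nonempty closed subset of $C(X)$ has a relatively open ball contained in some $E_K$.

(B) Suppose that $f_k\in E_K$ converge pointwise to $s$ and take their values in a compact set $\Gamma$ with connected complement. Then $\lambda-T(s)$ is invertible for $\lambda\notin\Gamma$, and its inverse has norm at most $K/\operatorname{dist}(\lambda,\Gamma)$.

The first is Baire's theorem. For the second, take the weak\* limit of $(\lambda-\Psi(f_k))^{-1}$ along a free ultrafilter. It is holomorphic off $\Gamma$ and satisfies the estimate. By Lemma 2.1 and the Neumann series it is the inverse of $\lambda-T(s)$ for large $\lambda$. The identity theorem gives the same for all $\lambda\notin\Gamma$.

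A *partition* will be a partition of $X$ into nondegenerate intervals $I_1,\dots,I_n$, listed from left to right. We identify $s\in\mathbb C^n$ with $\sum s_i1_{I_i}$.

*Step 1. There is $\delta>0$ such that, for every partition whose cells are shorter than $\delta$,*
$$\prod_{i=1}^n(T(s)-s_i)=0\qquad(s\in\mathbb C^n).\tag{2}$$

Apply (A) to the set of functions with nondecreasing real part. Let the resulting ball have centre $f_0$ and radius $3r$. Choose $\delta$ so that $f_0$ oscillates by less than $r/2$ on intervals of length $\delta$. The conditions
$$\operatorname{Re}s_1<\dots<\operatorname{Re}s_n,\qquad\|s-f_0\|_\infty<r$$
define a nonempty open subset of $\mathbb C^n$. Since (2) is a polynomial identity, it suffices to prove it on this set.

Let $t_i$ be the common endpoint of $I_i$ and $I_{i+1}$. Inside the open disc of radius $r$ about $f_0(t_i)$, join $s_i$ to $s_{i+1}$ by a polygonal arc with strictly increasing real part. The union $\Gamma$ of these arcs has connected complement. Traversing them in shrinking one-sided neighbourhoods of the $t_i$, we obtain functions in our ball which converge pointwise to $s$. Hence (B) applies.

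Make two such choices $\Gamma,\Gamma'$ which meet only in $s_1,\dots,s_n$. Then the spectrum of $T(s)$ lies in $\{s_1,\dots,s_n\}$. For $\lambda$ near $s_i$, the larger of its distances to $\Gamma$ and $\Gamma'$ is at least a fixed positive multiple of $|\lambda-s_i|$. So the resolvent has at most simple poles, which proves (2).

Call these partitions *fine*. For a fine partition put
$$Q_i(s)=\prod_{j\ne i}(T(s)-s_j),\qquad P_i(s)=Q_i(s)\Big/\prod_{j\ne i}(s_i-s_j).$$
When the $s_i$ are distinct, (2) shows that the $P_i(s)$ are orthogonal idempotents with sum $1$ and that $T(s)=\sum s_iP_i(s)$. Call a pair of distinct cells $I_i,I_j$ *regular* if $Q_i$, or equivalently $Q_j$, vanishes on the hyperplane $s_i=s_j$. In that case $s_i-s_j$ divides both polynomials.

*Step 2. Nearby cells form regular pairs.*

For a closed set $Z\subset X$, apply (A) to the real functions vanishing on $Z$. Let the ball have centre $f_Z$ and radius $r_Z$. Suppose that $s$ is a real step function for a fine partition, vanishes on $Z$, and satisfies $\|s-f_Z\|_\infty<r_Z$. Then $s$ is a pointwise limit of functions in the ball. By (B), the resolvent of $T(s)$ is $O(1/|\operatorname{Im}\lambda|)$. By (2) it is rational, so its poles are simple. Hence
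$$\prod_{c\in s(X)}(T(s)-c)=0.\tag{3}$$
If $s_i=s_j$, then (3) implies $Q_i(s)=0$.

Take $Z=\emptyset$, and decrease $\delta$ so that $f_\emptyset$ oscillates by less than $r_\emptyset/2$ on intervals of length $2\delta$. If $I_i\cup I_j$ has diameter at most $2\delta$, then $Q_i$ vanishes on a nonempty open subset of the real hyperplane $s_i=s_j$. The pair is therefore regular.

*Step 3. In a fine partition every pair is regular.*

Suppose first that $I_i$ and $I_j$ are closed, and put $Z=I_i\cup I_j$. Subdivide the other cells until $f_Z$ oscillates by less than $r_Z/2$ on each. Relation (3) is unaffected by adding a constant to $s$. So it holds on a nonempty open set of real step functions of the new partition having equal values on $I_i$ and $I_j$. Thus $I_i,I_j$ is a regular pair of the new partition. By Step 2, so is any pair of new cells lying in one old cell.

Let $s$ be a step function of the old partition whose only coincidence of coordinates is $s_i=s_j$. In the new partition, all coincidences of $s$ occur at regular pairs. Hence all the new idempotents $P_k$ extend continuously to $s$. It follows that (3) holds, so $Q_i(s)=0$ for the old partition. Such $s$ are dense in the hyperplane, so the pair is regular.

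Now let $I_i,I_j$ be arbitrary. By Step 2 we may assume that they are not adjacent. Shrink them slightly at their open ends so that they become closed, and give the removed pieces to their neighbours. We obtain fine partitions in which the pair is regular and whose indicator functions converge pointwise to the original ones. Lemma 2.1 shows that the original pair is regular.

By Step 3, each $P_i$ is a polynomial. It is homogeneous of degree zero, hence constant. Therefore $T$ is multiplicative on the step functions of each fine partition. Uniform approximation completes the proof. ∎

*Proof of Theorem 1.1.* Adjoin new identities to $A$ and $B$, and extend $\Phi$ and the $\theta_x$ unitally. Let $a\in A$ be a self-adjoint contraction, and put $\Psi(f)=\Phi(f(a))$. Then $\Psi(f)=\theta_x(f(a))$ for $x=f(a)-f(0)1$. So (1) holds with $K$ the norm of the extended $\theta_x$. Proposition 2.2 gives $\Phi(a^2)=\Phi(a)^2$, and polarization extends this to all elements of $A$. ∎

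From now on $\Phi$ is a local automorphism of a C\*-algebra. For each $x$ we fix an automorphism $\alpha_x$ with $\Phi(x)=\alpha_x(x)$. Automorphisms of C\*-algebras are bounded, so $\Phi$ is a Jordan homomorphism by Theorem 1.1. It also preserves the spectral radius, whence
$$\|x\|^2\le\|x^*x+xx^*\|\le\|\Phi(x^*x+xx^*)\|\le2\|\Phi(x^*)\|\,\|\Phi(x)\|.$$
Consequently
$$\|x\|\le2\|\Phi\|\,\|\Phi(x)\|.\tag{4}$$

We turn to Theorem 1.2. Let $A$ be separable. Adjoining an identity changes neither the problem nor the summands $M_n$, $n\ge2$, so we assume that $A$ is unital. Ideals are closed and two-sided.

Put $W=A^{**}$, and use the same letters for maps and their second adjoints. Then $\Phi$ is a weak\* continuous Jordan homomorphism of $W$ satisfying (4). If $y\in A$ is self-adjoint, $\Phi$ and $\alpha_y$ agree on polynomials in $y$. Hence
$$\Phi(g(y))=\alpha_y(g(y))\quad\text{for every bounded Borel function }g.\tag{5}$$

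For each class $\pi\in\hat A$ of irreducible representations, let $z_\pi$ be the central projection with $Wz_\pi=B(H_\pi)$, so that $\pi(x)=xz_\pi$. We let $W$ act on $\bigoplus H_\pi$. An automorphism $\alpha$ permutes the $z_\pi$, and we write $\alpha(z_\pi)=z_{\alpha\pi}$. A projection has *finite rank* if it is a finite sum of minimal projections of $W$. For an ideal $J$ of $A$, we denote by $z_J$ the identity of $J^{**}\subset W$.

A projection $p\in W$ is *closed* if the states supported by it form a weak\* closed set. Finite rank projections are closed. If $p$ is closed, then $\{x\in A:xp=px=0\}$ is weak\* dense in $(1-p)W(1-p)$ [Ped, Sections 3.10 and 3.11]. This algebra has a strictly positive element $h$, so $p$ is the kernel projection of some $h\in A_+$. Kadison's transitivity theorem [Dix, 2.8.3], followed by truncation, gives the following.

(T) Let $p$ be closed, let $w\in(1-p)W(1-p)$ be self-adjoint, and let $F\le1-p$ have finite rank. There is a self-adjoint $x\in A$ with $xp=0$, $xF=wF$ and $\|x\|\le\|w\|$.

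We shall test $\Phi$ on elements with a prescribed kernel and a basis of simple eigenvectors. Peak functions were used for this purpose in [MoZa]. Peak elements and simple eigenbases appear in [TiXu].

A *marking* consists of a nonempty countable set $\Sigma\subset\hat A$ and rank-one projections $p_\pi\le z_\pi$ $(\pi\in\Sigma)$ whose sum $p$ is closed. Fix a marking and put $z_\Sigma=\sum_{\pi\in\Sigma}z_\pi$. Call $y\in A_+$ *admissible* if its kernel projection is $p$ and $z_\Sigma-p$ is a sum of rank-one projections $e_i$ with $ye_i=\lambda_ie_i$, where the $\lambda_i$ are distinct. The $e_i$ and the $p_\pi$ are the *atoms* of $y$.

A *condition* is a triple $c=(y,F,r)$ such that:

* $y\in A_+$, $yp=0$ and $r>0$;
* $F\le z_\Sigma-p$ is a finite rank projection commuting with $y$;
* on the range of $F$, the eigenvalues of $y$ are simple and nonzero.

It determines the nonempty closed set
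$$[c]=\{y'\in A_+:\ y'(p+F)=y(p+F),\ \|y'-y\|\le r\}.$$
A condition $c'=(y',F',r')$ *refines* $c$ if $F'\ge F$ and $[c']\subset[c]$.

**Lemma 2.3.** *Let $c=(y,F,r)$ be a condition and $\pi\in\Sigma$. Let $\xi_1,\dots,\xi_m\in H_\pi$ be orthonormal and orthogonal to the range of $p+F$, and put $G=\sum\xi_i\otimes\xi_i$. Suppose that*
$$\Big\|yG-\sum\lambda_i\,\xi_i\otimes\xi_i\Big\|<r/6$$
*for some $\lambda_i\ge0$. Then $c$ has a refinement $(y',F+G,r')$ in which the $\xi_i$ are eigenvectors of $y'$.*

*Proof.* Perturb the $\lambda_i$ so that they are positive, distinct, and different from the eigenvalues of $y$ on $F$. Put
$$t=\sum\lambda_i\,\xi_i\otimes\xi_i-yG,\qquad w=t+t^*-Gt.$$
Then $w$ is self-adjoint, $wG=t$, $w(p+F)=0$ and $\|w\|<r/2$. Apply (T) to $w$ and $F+G$ to obtain $x$, and put $y'=(y+x)_+$. This element acts as $y$ on $p+F$, and $y'\xi_i=\lambda_i\xi_i$. Since $y\ge0$, we have $\|y'-y\|\le2\|x\|<r$. Any sufficiently small $r'$ will do. ∎

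The next lemma serves as Baire's theorem for admissible elements.

**Lemma 2.4.** *Suppose that the set of admissible elements is the union of sets $Y_1,Y_2,\dots$. Then there are $k$ and a condition $c$ such that $[c']$ meets $Y_k$ for every refinement $c'$ of $c$. In particular, admissible elements exist.*

*Proof.* Let $h\in A_+$ have kernel projection $p$. A condition $(y,F,r)$ can be refined in the following two ways.

First, given $\xi\in H_\pi$ with $\pi\in\Sigma$, we can arrange that $(p+F')\xi=\xi$. Decompose $(1-p-F)\xi$ by the spectral projections of $y$ for finitely many disjoint intervals of length at most $r/7$, and normalize the nonzero components. For the resulting vectors $\xi_i$, and $\lambda_i\geq0$ in the respective intervals, the vectors $(y-\lambda_i)\xi_i$ are orthogonal and have norm at most $r/7$. So Lemma 2.3 applies.

Second, given $\varepsilon>0$, we can arrange that $h\le\varepsilon+Cy'$ for some constant $C$ and all $y'\in[c']$. Choose a continuous real function $g$ with $g(0)=1$ and $g(y)F=0$. Put $y_1=y+\eta\,g(y)hg(y)$ with small $\eta>0$. Every state vanishing at $y_1$ vanishes at $y$, and therefore at $h$. By compactness of the state space, $h\le\varepsilon/2+Cy_1$ for some $C$. Take $c'=(y_1,F,r')$ with $r'$ small.

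Suppose the lemma is false. Starting from $(h,0,1)$, we can then construct successive refinements $c_k=(y_k,F_k,r_k)$ with $r_k\to0$ and $[c_k]\cap Y_k=\emptyset$. Since the $H_\pi$ are separable, we can also ensure that $F_k\uparrow z_\Sigma-p$ and that $h\le1/k+C_ky'$ on $[c_k]$. The element of $\bigcap[c_k]$ is admissible and belongs to no $Y_k$, a contradiction. ∎

**Proposition 2.5.** *For every $\pi\in\hat A$ there is $\tilde\pi\in\hat A$ such that $\Phi$ maps $B(H_\pi)$ isomorphically or anti-isomorphically onto $B(H_{\tilde\pi})$. In particular,*
$$\Phi(z_\pi)=z_{\tilde\pi},\qquad\tilde\pi(\Phi(x))=\Phi(\pi(x)).\tag{6}$$
*Let $y$ be admissible for a marking and let $\pi\in\Sigma$. If $\dim\pi\ge2$ or $\Sigma=\{\pi\}$, then $\alpha_y\pi=\tilde\pi$, and $\alpha_y$ agrees with $\Phi$ on all atoms of $y$ under $z_\pi$.*

*Proof.* A rank-one projection $e\le z_\pi$ is the kernel projection of some $h\in A_+$. By (5), $\Phi(e)=\alpha_h(e)$ is a rank-one idempotent in some $B(H_{\tilde\pi})$. The rank-one projections under $z_\pi$ form a norm connected set, so $\tilde\pi$ depends only on $\pi$. By weak\* continuity, $\Phi(B(H_\pi))\subset B(H_{\tilde\pi})$.

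Let $y$ be admissible. From $\alpha_y(p)=\Phi(p)=\sum\Phi(p_\pi)$ we see that $\alpha_y$ maps $\Sigma$ onto $\tilde\Sigma=\{\tilde\pi:\pi\in\Sigma\}$. Since $e_i=1_{\{\lambda_i\}}(y)z_\Sigma$, we obtain
$$\alpha_y(e_i)=\Phi(1_{\{\lambda_i\}}(y))\,z_{\tilde\Sigma}.$$
The right side acts on $\Phi(e_i)$ as a two-sided identity. Both $\alpha_y(e_i)$ and $\Phi(e_i)$ are rank-one idempotents, so they coincide.

If $\dim\pi\ge2$, some $e_i$ lies under $z_\pi$, and hence $\alpha_y\pi=\tilde\pi$. This equality is also clear when $\Sigma=\{\pi\}$. In either case $\alpha_y(p_\pi)=\Phi(p)z_{\tilde\pi}$, and the same comparison gives $\alpha_y(p_\pi)=\Phi(p_\pi)$.

Finally take $\Sigma=\{\pi\}$. The injective Jordan endomorphism $\alpha_y^{-1}\Phi$ of $B(H_\pi)$ fixes every finite sum $E$ of atoms. It therefore maps the finite dimensional space $EB(H_\pi)E$ onto itself. Its range is weak\* closed by (4), so it is surjective. ∎

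**Lemma 2.6.** *Let $J$ be an ideal of $A$ and put $I=\{x\in A:\Phi(x)\in J\}$. Then $I$ is an ideal, and $\pi(I)=0$ if and only if $\tilde\pi(J)=0$. Moreover, $\bigcap_\pi\ker\tilde\pi=0$.*

*Proof.* The set $I$ is a closed Jordan ideal, hence an ideal. If $\tilde\pi(J)=0$, then $\pi(I)=0$ by (6).

Suppose that $\tilde\pi(J)\ne0$. Let $y$ be admissible for a marking with $\Sigma=\{\pi\}$. Then $\pi$ does not annihilate $\alpha_y^{-1}(J)$. The only state vanishing at $y$ is a vector state of $\pi$, so $y$ is invertible modulo $\alpha_y^{-1}(J)$. Hence $g(y)\in\alpha_y^{-1}(J)$ for some continuous $g$ with $g(0)=1$. By (5), $g(y)\in I$, and $\pi(g(y))\ne0$.

For the last assertion we use a generic element of the kind constructed in [TiXu, Lemma 4.2]. There is a sequence of nonzero ideals $J_k$ such that every nonzero ideal contains one of them. Indeed, take the ideals generated by the nonzero elements $(a-\frac12)_+$, with $a$ in a countable dense set of positive contractions.

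Write $J^\perp$ for the annihilator of $J$. For self-adjoint $y$, let $m(y,J)$ be the maximum of its spectrum modulo $J$, with $m(y,A)=-\infty$. For each $k$, the inequality
$$m(y,J_k^\perp)>m(y,J_k+J_k^\perp)\tag{7}$$
defines an open set. This set is dense. To see this, note that $x\mapsto xz_{J_k}$ has kernel $J_k^\perp$. So there is a state $\nu$ supported by $z_{J_k}$ with $\nu(y)>m(y,J_k^\perp)-\varepsilon/2$. If $x\in J_k$ is a positive contraction with $\nu(x)>1/2$, then $y+\varepsilon x$ satisfies (7). By Baire's theorem, some $y$ satisfies (7) for all $k$.

Suppose that $\bigcap\ker\tilde\pi\ne0$. This ideal then contains $J=\alpha_y(J_k)$ for some $k$. By (7) and (5), a suitable continuous function $x=g(y)$ satisfies
$$\Phi(x)\in J+J^\perp,\qquad\Phi(x)\notin J^\perp.$$
Choose $\pi$ which annihilates the ideal $\Phi^{-1}(J^\perp)$ but not $x$. Then $\tilde\pi$ annihilates both $J^\perp$ and $J$. So $\tilde\pi(\Phi(x))=0$, contrary to (6). ∎

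The next proposition is the main step towards surjectivity.

**Proposition 2.7.** *Let $f\in A^*$ annihilate $\Phi(A)$. Suppose that $f$ is the weak\* limit of functionals $f_n=\langle\tilde\pi_n(\cdot)\xi_n,\eta_n\rangle$, where $(\xi_n)$ and $(\eta_n)$ are bounded. Assume one of the following:*

(a) *the $\pi_n$ are all equal, and $\xi_n,\eta_n\to0$ weakly;*

(b) *the $\pi_n$ are pairwise distinct.*

*Then $f=0$.*

*Proof.* Suppose that $f\ne0$. We may assume that $\|f_n\|\le1$ and $\inf\|f_n\|>0$. By Proposition 2.5 there are $u_n,v_n\in H_{\pi_n}$ with
$$f_n(\Phi(w))=\langle wu_n,v_n\rangle\qquad(w\in B(H_{\pi_n})).$$
By (4) we can choose them with norms bounded above and bounded away from zero. In case (a) we can also take them weakly null. Our hypothesis and (6) give
$$\langle xu_n,v_n\rangle\to0\qquad(x\in A).$$

Form the ultraproduct of the spaces $H_{\pi_n}$ along a free ultrafilter $\mathcal U$, and let $\rho$ be the resulting representation of $A$. Put $u=(u_n)$, $v=(v_n)$ and $L=\overline{\rho(A)v}$. Then $L$ reduces $\rho$, and $u\in L^\perp$.

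*Step 1. Choice of a marking.* We claim that, after passing to a subsequence, there is a marking with all $\pi_n\in\Sigma$ such that
$$\|(p+F)xv_n\|\to0\quad\text{for all }x\in A\text{ and all finite rank projections }F,\tag{8}$$
or such that the same holds for $(u_n)$. In case (a), any marking with $\Sigma=\{\pi_1\}$ will do.

In case (b), choose a pure state $\omega$ vanishing on $\ker\rho$. Let $p_0$ be its support, and let $h_0\in A_+$ have kernel projection $p_0$. Since $\rho(h_0)$ is not invertible, the minimum of the spectrum of $\pi_n(h_0)$ tends to zero along $\mathcal U$. Hence $\rho(h_0)$ has a nonzero kernel.

This kernel contains a unit vector $\zeta$ lying in $L^\perp$ or in $L$. Thus $\zeta$ is orthogonal to $\rho(A)v$ or to $\rho(A)u$. Its vector state vanishes at $h_0$ and therefore equals $\omega$. Represent $\zeta$ by unit vectors $\zeta_n$. Since $A$ is separable, we can pass to a subsequence on which these limits along $\mathcal U$ become ordinary limits. The vector states $\omega_n$ of the $\zeta_n$ then converge to $\omega$, and $\langle xv_n,\zeta_n\rangle\to0$ for all $x$, or the same holds for $u_n$.

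Discard the at most one index with $p_0\le z_{\pi_n}$, and put $p=p_0+\sum\zeta_n\otimes\zeta_n$. The states supported by $p$ are the countable convex combinations of $\omega,\omega_1,\omega_2,\dots$. They form a weak\* compact set, so $p$ defines a marking. A finite rank projection vanishes on all but finitely many $H_{\pi_n}$, and the claim follows.

We now form $\rho,u,v,L$ afresh for the chosen subsequence. The construction in Step 2 is symmetric in $(u_n)$ and $(v_n)$, so we may assume (8).

*Step 2. Choice of test elements.* Pick $b\in A$ with $f(b)=3$. Cover the admissible elements by the sets on which
$$\|\alpha_y\|\le K,\qquad\|\alpha_y(a)-b\|\le1,\tag{9}$$
where $K\in\mathbb N$ and $a$ runs through a countable dense subset of $A$. Lemma 2.4 provides fixed $K$, $a$ and $c=(y_0,F,r)$ such that, for every refinement $c'$ of $c$, the set $[c']$ contains an admissible element satisfying (9).

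Put $E_n=(p+F)z_{\pi_n}$, and let $E$ be the ultraproduct of their ranges. This space is finite dimensional and invariant under $\rho(y_0)$. By (8) it lies in $L^\perp$.

Decompose $v$, and the component of $u$ in $L^\perp\ominus E$, by the spectral projections of $\rho(y_0)$ for finitely many disjoint intervals of length at most $r/7$. Normalizing the nonzero pieces gives an orthonormal system $\theta_1,\dots,\theta_m$, each member of which lies in $L$ or in $L^\perp\ominus E$. For suitable $\lambda_i\ge0$, the vectors $(\rho(y_0)-\lambda_i)\theta_i$ are orthogonal and have norm at most $r/7$.

By projection and the Gram–Schmidt process, the $\theta_i$ can be represented by vectors $\theta_i^n\in H_{\pi_n}$ which are orthonormal and annihilated by $E_n$ for $\mathcal U$-almost all $n$. Put
$$P_n=E_n+\sum_{\theta_i\in L^\perp}\theta_i^n\otimes\theta_i^n,\qquad Q_n=\sum_{\theta_i\in L}\theta_i^n\otimes\theta_i^n.$$
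These projections have bounded ranks, and $L$ reduces $\rho(a)$. Therefore, along $\mathcal U$,
$$\|P_nu_n-u_n\|,\quad\|Q_nv_n-v_n\|,\quad\|P_naQ_n\|,\quad\|Q_naP_n\|\ \longrightarrow\ 0.\tag{10}$$
For almost all $n$, Lemma 2.3 applies to $c$ and the vectors $\theta_i^n$. We thus obtain an admissible $y_n$ satisfying (9) for which $P_n$ and $Q_n$ are finite sums of atoms.

*Step 3. The contradiction.* For almost all $n$, both $P_n$ and $Q_n$ are nonzero, so $\dim\pi_n\ge2$. By Proposition 2.5, $\beta_n=\Phi^{-1}\alpha_{y_n}$ is an automorphism or antiautomorphism of $B(H_{\pi_n})$ fixing $P_n$ and $Q_n$. Its norm is at most $2K\|\Phi\|$.

The operator $Q_n\beta_n(\pi_n(a))P_n$ equals $\beta_n(Q_naP_n)$ or $\beta_n(P_naQ_n)$. Hence (10) gives
$$f_n(\alpha_{y_n}(a))=\langle\beta_n(\pi_n(a))u_n,v_n\rangle\to0$$
along $\mathcal U$. But (9) gives $|f_n(\alpha_{y_n}(a))|\ge|f_n(b)|-1\to2$. ∎

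**Corollary 2.8.** *Let $\sigma=\tilde\pi$, and let $J$ be the ideal of those $x\in A$ for which $\sigma(x)$ is compact. If $f\in A^*$ annihilates both $\Phi(A)$ and $J$, then $f=0$.*

*Proof.* We may assume $J\neq A$. Write $f=\langle\rho(\cdot)\xi,\eta\rangle$, where $\rho$ is a representation of $A/J$ with a cyclic unit vector $\xi$. By Glimm's lemma [Dav, Lemma II.5.1], the state of $\xi$ is the weak\* limit of the states of a weakly null sequence of unit vectors $\xi_n\in H_\sigma$. Choose $x_j\in A$ with $\rho(x_j)\xi\to\eta$. If $n_j$ increases fast enough, the vectors $\xi_{n_j}$ and $\sigma(x_j)\xi_{n_j}$ satisfy the hypotheses of Proposition 2.7(a). ∎

**Proposition 2.9.** *The map $\Phi$ is surjective.*

*Proof.* We first show that every $\sigma\in\hat A$ is of the form $\tilde\pi$. Suppose that $\sigma$ is not. We claim that no nonzero coefficient $f=\langle\sigma(\cdot)\xi,\eta\rangle$ annihilates $\Phi(A)$.

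We may take $\|\xi\|=1$ and, by transitivity, $\eta=\sigma(x)\xi$. The representations $\tilde\pi$ are jointly faithful by Lemma 2.6. Hence the pure state of $\xi$ is a weak\* limit of states of unit vectors $\xi_n\in H_{\tilde\pi_n}$ [Dix, 3.4.1]. If infinitely many $\pi_n$ are distinct, apply Proposition 2.7(b) to a subsequence, with $\eta_n=\tilde\pi_n(x)\xi_n$. Otherwise $\sigma$ factors through some $\tilde\pi(A)$. Being inequivalent to $\tilde\pi$, it annihilates the compact operators in that algebra, and Corollary 2.8 applies. This proves the claim.

Consider the weak\* continuous Jordan homomorphism $R(w)=\Phi(w)z_\sigma$ of $W$ into $B(H_\sigma)$. By the claim, neither $R(A)$ nor its transpose has a nontrivial closed invariant subspace. In particular, the only idempotents commuting with $R(W)$ are $0$ and $1$. Thus $W/\ker R$ is a factor, and so it is $\mathbb C$ or has the form $M_n(D)$ with $n\ge2$. By [JaRi], $R$ is a homomorphism or an antihomomorphism.

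Haagerup's theorem [Haa] states that a bounded cyclic representation of a C\*-algebra is similar to a \*-representation. Hence $R|_A$, or its transpose, is similar to some $\pi\in\hat A$. By weak\* continuity $R(z_\pi)=1$. This means that $z_{\tilde\pi}z_\sigma\ne0$, a contradiction.

Next let $J$ and $I$ be as in Lemma 2.6, and let $h$ be strictly positive in $I$. By (5),
$$\Phi(z_I)=\alpha_h(z_I)=z_{\alpha_h(I)}.$$
By (6) and Lemma 2.6, the ideals $\alpha_h(I)$ and $J$ are annihilated by the same representations $\tilde\pi$. These exhaust $\hat A$, so $\alpha_h(I)=J$. Thus $z_J\Phi(w)=\Phi(z_Iw)$ for all $w\in W$. It follows that the annihilator of $\Phi(A)$ in $A^*$ is invariant under multiplication by every $z_J$.

We finish with an extreme point argument familiar from Stone–Weierstrass theory (cf. [Gli]). Suppose that this annihilator is nonzero, and let $f$ be an extreme point of its unit ball. Since $\|f\|=\|z_Jf\|+\|(1-z_J)f\|$, we have $z_Jf\in\{0,f\}$ for every $J$. As $z_{J_1\cap J_2}=z_{J_1}z_{J_2}$, the largest ideal annihilated by $f$ is prime. Since $A$ is separable, it is the kernel of some $\sigma\in\hat A$.

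Let $J$ be as in Corollary 2.8. That corollary shows that $z_Jf=f$. Since $f$ annihilates $\ker\sigma$ and $z_J-z_{\ker\sigma}\le z_\sigma$, we get $f=z_\sigma f$. But $f$ annihilates $\Phi(W)$, which contains $Wz_\sigma$. Hence $f=0$, a contradiction. ∎

*Proof of Theorem 1.2.* We have shown that $\Phi$ is a Jordan automorphism. If $A$ has a summand $M_n$ with $n\ge2$, transposition on that summand gives a local automorphism which is not multiplicative.

Conversely, suppose that $\Phi$ is not multiplicative. Let $I\ne0$ be the ideal generated by the elements $\Phi^{-1}(\Phi(x)\Phi(x'))-xx'$. If $\pi(I)\ne0$, then (6) shows that $\dim\pi\ge2$ and that $\Phi$ is antimultiplicative on $B(H_\pi)$.

We first show that such a $\pi$ is finite dimensional. As in [Mol, Proposition 2.9], we use an injective operator whose adjoint is not injective. Here we must also force $\alpha_y$ to respect the representation.

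Let $e,e'\in W$ be orthogonal rank-one projections. Take a positive contraction $h\in A$ with kernel projection $e+e'$. By (T), take a self-adjoint contraction $x\in A$ with $x(e+e')=e-e'$. The element
$$w(e,e')=\tfrac12\big(1+(1-h)^{1/2}x(1-h)^{1/2}\big)$$
lies between $h/2$ and $1-h/2$. So its spectral projections at $1$ and $0$ are exactly $e$ and $e'$.

Assume that $\dim\pi=\infty$. A separable C\*-algebra with only one irreducible representation is an algebra of compact operators [Ros]. Hence the unital algebra $\pi(A)$ has an irreducible representation $\pi_1\ne\pi$. Choose rank-one projections $e\le z_\pi$ and $e'\le z_{\pi_1}$, and put $w=w(e,e')$. Then $\pi(w)$ is injective but not invertible. So there is a unit vector $\xi\in H_\pi$ outside its range with $e\xi=0$.

Put $y=w(e,\xi\otimes\xi)\,w$. Then $\pi(y)$ is injective, $\pi(y)^*\xi=0$ and $y^*e=e$. If $y\eta=\eta$, then $\|w\eta\|=\|\eta\|$, so $e\eta=\eta$. Thus $\pi$ is the only irreducible representation in which $y$ has the eigenvalue $1$.

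Now $\tilde\pi(\Phi(y))$ is similar to $\pi(y)^{tr}$, so it has both eigenvalues $0$ and $1$. It is also similar to $\pi'(y)$, where $\alpha_y\pi'=\tilde\pi$. The eigenvalue $1$ forces $\pi'=\pi$, and the eigenvalue $0$ then gives a contradiction.

Thus all irreducible representations of $I$ are finite dimensional. The sets $\{\dim\pi\le n\}$ are closed in the Baire space $\hat I$, so $I$ contains a nonzero homogeneous ideal. Homogeneous algebras are locally trivial [Fel]. Hence $I$ contains an ideal $C_0(U,M_n)$, with $n\ge2$ and $U$ nonempty, locally compact and metrizable. We show that $U$ is discrete. Each of its points then gives a direct summand $M_n$ of $A$, which completes the proof.

Suppose that $t_0,t_1,\dots\in U$ are distinct and $t_k\to t_0$. Choose $g\in C_0(U)$ which is injective on $\{t_k:k\ge0\}$ and has modulus $1$ exactly on this set. Let $(m_k)_{k\ge1}$ run through a basis of the traceless matrices, repeating each member infinitely often. Choose a traceless $w\in C_0(U,M_n)$ with $w(t_k)=m_k/k$. Put $y=g1+w$ and $\beta=\alpha_y^{-1}\Phi$, so that $\beta(y)=y$.

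Write $\pi_t$ for the extension to $A$ of evaluation at $t$. The map $\beta$ carries $B(H_{\pi_{t_k}})$ anti-isomorphically onto some $B(H_{\pi'})$, and the normalized trace of $\pi'(y)$ is $g(t_k)$. This forces $\pi'=\pi_{t_k}$. We therefore have antiautomorphisms $\beta_k$ of $M_n$, $k\ge0$, with
$$\pi_{t_k}(\beta(x))=\beta_k(\pi_{t_k}(x))\qquad(x\in A).$$
The function $t\mapsto\pi_t(x)$ is continuous for every $x\in A$, so $\beta_k\to\beta_0$. Taking $x=y$ gives $\beta_k(m_k)=m_k$ for $k\geq1$. Hence $\beta_0$ is the identity, which is impossible for an antiautomorphism of $M_n$. ∎

It remains to treat a von Neumann algebra $M$ with separable predual. Let $Z$ be its centre. Every automorphism of $M$ is a \*-automorphism followed by conjugation by an invertible element of $M$ [Sak, Section 4.1]. In particular, it is weak\* continuous.

**Lemma 2.10.** *Let $\Phi$ be a local automorphism of $M$.*

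(i) *On any sequence of mutually orthogonal idempotents, $\Phi$ agrees with a single automorphism.*

(ii) *The map $\Phi$ is weak\* continuous, its range is weak\* closed, and $\Phi(Z)=Z=\Phi(M)'\cap M$.*

*Proof.* (i) Let the idempotents be $f_j\neq0$. Put $x=\sum\lambda_jf_j$, where the $\lambda_j>0$ are distinct and $\sum\lambda_j\|f_j\|<\infty$. Then
$$(\lambda-x)^{-1}=\frac1\lambda+\sum_j\frac{\lambda_j}{\lambda(\lambda-\lambda_j)}f_j\qquad(\lambda\ne0,\lambda_1,\lambda_2,\dots).$$
So the $f_j$ are Riesz idempotents of an element with countable spectrum. They lie in the closed unital algebra generated by $x$, on which $\Phi=\alpha_x$.

(ii) By (i), $\sum\Phi(p_j)=1$ weak\* for every sequence of projections with sum $1$. Hence $\Phi$ is completely additive, and so weak\* continuous [Tak, Corollary III.3.11]. Its range is weak\* closed by (4).

A maximal abelian self-adjoint subalgebra $C$ is generated by one self-adjoint element $y$. So $\Phi(C)=\alpha_y(C)$ is its own commutant in $M$. Since $\Phi$ is injective,
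$$\Phi(M)'\cap M\subset\bigcap_C\Phi(C)=\Phi(Z).$$
The inclusions $\Phi(Z)\subset Z\subset\Phi(M)'\cap M$ are clear. ∎

*Proof of Theorem 1.3.* Summands $M_n$ prevent reflexivity as before. On a type $\mathrm I_2$ summand $M_2(L^\infty(\mu))$, consider the antiautomorphism $x\mapsto\operatorname{tr}(x)1-x$. The traceless parts of $\operatorname{Re}x$ and $\operatorname{Im}x$ are measurable fields in the three dimensional space of traceless Hermitian matrices. Choose a measurable unit field orthogonal to both. It is a self-adjoint unitary $u$ anticommuting with both, so $uxu=\operatorname{tr}(x)1-x$. This antiautomorphism is therefore a local automorphism, and the stated conditions are necessary.

Now let $\Phi$ be any local automorphism. Every automorphism, and hence $\Phi$, fixes the central projections of the type decomposition. By Lemma 2.10(ii), we may assume that $M$ is of type $\mathrm I_n$ with $n$ finite, properly infinite, or of type $\mathrm{II}_1$.

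*Multiplicativity.* This is automatic if $M$ is abelian. Otherwise [JaRi] and Lemma 2.10(ii) give a central projection $z$ such that $\Phi$ is multiplicative on $(1-z)M$ and antimultiplicative on $zM$.

Suppose that $zM$ contains infinitely many mutually orthogonal nonzero systems $(e^k_{ij})$ of $3\times3$ matrix units. The idempotents $e^k_{jj}+ke^k_{1j}$, for $j=2,3$ and $k\ge1$, are mutually orthogonal. By Lemma 2.10(i) they are all fixed by $\beta=\alpha^{-1}\Phi$ for some automorphism $\alpha$. Hence $\|\beta(e^k_{1j})-e^k_{1j}\|\to0$. Since $\beta(e^k_{11})=\beta(e^k_{j1})\beta(e^k_{1j})$, we get
$$\|\beta(e^k_{11})(1-e^k_{jj})\|\to0\qquad(j=2,3).$$
Thus the nonzero idempotents $\beta(e^k_{11})$ tend to zero in norm, which is absurd.

So $z=0$ unless $M$ is of type $\mathrm I_2$ or has a summand $M_n$. Only surjectivity remains to be proved.

*Type $\mathrm I_n$.* Write $M=M_n(Z)$. After composing with an automorphism, we may assume that $\Phi$ is the identity on $Z$, and hence $Z$-linear. At each character of $Z$ it induces a unital Jordan endomorphism of $M_n$, which is injective. So its determinant is invertible in $Z$, and $\Phi$ is surjective.

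*The properly infinite case.* Choose orthogonal projections $e_0,e_1,\dots$, each equivalent to $1$. Let $\mathcal R$ be a countable set of projections whose span is weak\* dense in $e_0Me_0$. We may assume that it contains $e_0$ and is closed under $r\mapsto e_0-r$. Enumerate it as $(r_j)_{j\ge1}$, repeating each member infinitely often. Choose partial isometries $v_j$ with $v_jv_j^*=r_j$ and $v_j^*v_j\le e_j$.

The idempotents $e_j+jv_j$, $j\ge1$, are mutually orthogonal. So they are fixed by a homomorphism $\beta=\alpha^{-1}\Phi$, and $\|\beta(v_j)-v_j\|\to0$. Fix $r\in\mathcal R$, and let $j\to\infty$ through the indices with $r_j=r$. The identities $\beta(r)=\beta(v_j)\beta(v_j^*)$ and $\beta(r)\beta(v_j)=\beta(v_j)$ yield
$$r\beta(r)=\beta(r),\qquad\beta(r)r=r.$$
Put $q=\beta(e_0)$. Then $rq=r\beta(r)+r\beta(e_0-r)=\beta(r)$. By weak\* continuity, $\beta(x)=xq$ for all $x\in e_0Me_0$. Since $e_0q=q$, we obtain $qmq=\beta(qme_0)$ for every $m\in M$.

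Take an isometry $v$ with $vv^*=e_0$. Then
$$m=\beta(v^*)\big(\beta(v)m\beta(v^*)\big)\beta(v),$$
and the middle factor lies in $qMq$. Thus $\beta$, and so $\Phi$, is surjective.

*Type $\mathrm{II}_1$.* Fix a faithful normal tracial state $\tau$, with associated norm $\|\cdot\|_2$. Let $\zeta$ be a self-adjoint generator of $Z$. Replacing $\Phi$ by $\alpha_\zeta^{-1}\Phi$, we assume that $\Phi(\zeta)=\zeta$. Suppose that $\Phi$ is not surjective, and choose a nonzero normal functional $f$ annihilating $\Phi(M)$.

Let $\mathcal X_0$ consist of the elements similar in $M$ to some $\sum\lambda_iu_{ii}$, where $\lambda_i\in\mathbb C$ and $(u_{il})$ is a finite system of matrix units with $\sum u_{ii}=1$. Let $\mathcal X$ be its norm closure. For $x\in\mathcal X$ and any automorphism $\alpha$, the centre-valued traces of $x$, $\Phi(x)$ and $\alpha(x)$ are the same scalar. Hence $\alpha=\alpha_{x+\zeta}$ fixes $\zeta$ and satisfies $\alpha(x)=\Phi(x)$. Since it fixes $Z$, it is the product of a trace preserving \*-automorphism and an inner automorphism. So it is bounded for $\|\cdot\|_2$.

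For $K\in\mathbb N$ and $a$ in a countable weak\* dense subset of $M$, let $\mathcal G$ be the set of automorphisms which are bounded by $K$ in both norms and satisfy
$$|f(\alpha(a))|\ge1.\tag{11}$$
The sets $\{x\in\mathcal X:\Phi(x)\in\overline{\mathcal Gx}^{\,\|\cdot\|}\}$ are closed and cover $\mathcal X$. By Baire's theorem, one of them has a relative interior point $x_0\in\mathcal X_0$. Composing $\Phi$ and the members of $\mathcal G$ on the right with a fixed inner automorphism, and changing $K$ and $a$ accordingly, we may assume that $x_0=\sum_{i=1}^m\lambda_iu_{ii}$.

Let $L\ge10$. Write $M=M_m\otimes M_L\otimes D$, with matrix units $u_{il}$ and $e_{jk}$ in the first two factors, and write $D=M_2(D_1)$. By [OAI], $D_1$ is generated by one element, and hence by two unitaries $v_1,v_2$. So $D$ is generated by the four projections
$$\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\frac12\begin{pmatrix}1&v\\v^*&1\end{pmatrix}\quad(v=1,v_1,v_2).$$
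Let $d_2,\dots,d_9$ be these projections and their complements, and put $d_j=1$ for $10\le j\le L$. They generate a weak\* dense \*-subalgebra $D_0$ of $D$.

For $R>0$ put $s=1+R\sum_{j\ge2}e_{1j}d_j$. This invertible element commutes with $x_0$. If the numbers $\lambda_{ij}$ are distinct and sufficiently close to $\lambda_i$, then
$$x=s\Big(\sum\lambda_{ij}u_{ii}e_{jj}\Big)s^{-1}$$
satisfies $\Phi(x)\in\overline{\mathcal Gx}$. The idempotents $u_{ii}$ and $se_{jj}s^{-1}=e_{jj}+Re_{1j}d_j$, $j\ge2$, are polynomials in $x$. So members of $\mathcal G$ approximate $\Phi$ on all of them simultaneously. Letting $R\to\infty$, we obtain $\alpha_n\in\mathcal G$ which converge to $\Phi$ in norm at every $u_{ii}$ and every $e_{1j}d_j$.

The sequence $(\alpha_n)$ defines a homomorphism $\gamma:M\to\ell^\infty(M)/c_0(M)$. Identify $M$ with the constant sequences, and abbreviate $\Phi(x)$ to $x'$. Then
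$$\gamma(u_{ii})=u_{ii}',\qquad\gamma(e_{1j}d_j)=(e_{1j}d_j)'\quad(j\ge2).$$
The weak\* limit along a free ultrafilter $\mathcal U$ gives an $M$-bimodule map $E:\ell^\infty(M)/c_0(M)\to M$.

Put $e=e_{11}$. From $\gamma(ed_j)=(e_{1j}d_j)'\gamma(e_{j1})$ we get $\gamma(ed_j)=(ed_j)'\gamma(ed_j)$. The same holds for $1-d_j$, so $\gamma(ed_j)=d_j'\gamma(e)$. We also have $e'\gamma(e)=\gamma(e)$, and $\gamma(e)e'=e'$ because $\gamma(e)e_{1L}'=e_{1L}'$. Multiplying these relations gives
$$\gamma(ed)=d'\gamma(e)\qquad(d\in D_0).$$

Let $w_{il}=\gamma(u_{il}e)e'$. Then
$$w_{il}=(u_{ii}e)'w_{il}(u_{ll}e)',\qquad d'w_{il}=\gamma(u_{il}ed)e'=w_{il}d'\quad(d\in D_0).$$
Hence $E(w_{il})$ commutes with $\Phi(D)$, and
$$c_{il}=\sum_{t,j}(u_{ti}e_{j1})'E(w_{il})(u_{lt}e_{1j})'$$
commutes with $\Phi(M)$. By Lemma 2.10(ii), $c_{il}\in\Phi(Z)$. Therefore $E(w_{il})=c_{il}(u_{il}e)'\in\Phi(M)$.

Put $P=\sum_{j\ge10}e_{jj}$. For $j,k,t\ge10$ and $d\in D_0$ we have $e_{1t}'\gamma(u_{il}e_{jk}d)=\delta_{tj}w_{il}d'e_{1k}'$, and so
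$$P'\gamma(u_{il}e_{jk}d)=e_{j1}'w_{il}d'e_{1k}'.$$
Consequently $E(P'\gamma(a_0))\in\Phi(M)$ for every $a_0\in P(M_m\otimes M_L\otimes D_0)P$.

Since $\tau(1-P)=9/L$, Kaplansky's density theorem provides such an $a_0$ with $\|a_0\|\le\|a\|$ and $\|a-a_0\|_2\le7\|a\|/\sqrt L$. As $f$ annihilates $\Phi(M)$, (11) gives
$$1\le\lim_{\mathcal U}\big|f\big(\alpha_n(a-a_0)+(1-P)'\alpha_n(a_0)\big)\big|.$$
The idempotent $(1-P)'$ has trace $9/L$, and so does its range projection. Thus $\|(1-P)'\|_2\le3\|\Phi\|/\sqrt L$. The arguments of $f$ above are therefore bounded in norm independently of $n$ and $L$, and their 2-norms are $O(L^{-1/2})$ uniformly in $n$. For large $L$ this contradicts the normality of $f$. ∎

## 3. Remarks and Open Problems

Theorem 1.1 becomes false if "normal" is replaced by "self-adjoint". By the mean value theorem, integration on $C[0,1]$ agrees with a point evaluation at every real function (cf. [Per]). Separability cannot be dropped from Theorem 1.2. For uncountable $\Gamma$, every nonsurjective injection of $\Gamma$ into itself induces a nonsurjective local automorphism of $c_0(\Gamma)$ (cf. [Mor]).

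Theorem 1.1 is nevertheless useful for nonseparable algebras. For example, it answers the automorphism half of [Mol, Problem 3.3]. Let $H=\bigoplus H_i$ be separable and infinite dimensional, and let $A$ be the sum of the compact operators and the block diagonal operators. By [Mol, Proposition 2.9], a local automorphism $\Phi$ of $A$ acts on the compact operators as conjugation by some invertible $T$.

Take a compact $x$ which is diagonal, with distinct eigenvalues, in an orthonormal basis adapted to the $H_i$. If $S$ implements $\alpha_x$, then $S^{-1}T$ commutes with $x$. It is therefore diagonal, and so invertible in $A$. Hence conjugation by $T$ is an automorphism $\alpha$ of $A$. By Theorem 1.1, $\beta=\alpha^{-1}\Phi$ is a Jordan homomorphism, and it fixes all compact operators. So $\beta(a)-a$ anticommutes with every compact operator and must be zero. Thus the automorphism group of $A$ is algebraically reflexive.

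We have assumed throughout that local maps are bounded. For derivations, Johnson [Joh] showed that this assumption is superfluous.

**Problem 3.1.** *Is boundedness of $\Phi$ automatic in Theorem 1.1, or at least in Theorem 1.2?*

The proof of surjectivity in Theorem 1.2 relies on the spectral theorem and on transitivity with norm control. Neither is available in general Banach algebras.

**Problem 3.2.** *Is every local automorphism of a separable semisimple Banach algebra surjective?*
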